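\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\uc}[1]{\lfloor #1\rfloor}
\let\emptyset=\varnothing

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[A short proof of the characterisation of end spaces]
{A short proof of the characterisation of end spaces of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

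\begin{abstract}
Kurkofka and Pitz, and then Pitz, answered a question of Diestel by showing that
three classes of Hausdorff spaces agree up to homeomorphism:
\begin{enumerate}
\item the end spaces of graphs,
\item the ray spaces of special order trees,
\item the spaces with a clopen subbase that is nested, noetherian, hereditarily
complete and $\sigma$-disjoint.
\end{enumerate}
We give a short proof of the whole equivalence. The only result about infinite
graphs that it quotes is the star-comb lemma.
\end{abstract}

\maketitle

\section{Introduction}

The ends of an infinite graph, in the sense of Halin \cite{Halin}, form a
topological space that records how the graph extends to infinity. In 1992,
Diestel asked which spaces occur in this way \cite[Problem~5.1]{Diestel92}. The
answer came in two steps, both of which involve order trees.

A \emph{tree} is a partial order $T$ with a least element, its \emph{root}, in
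which the nodes below any given node are well-ordered. It is \emph{special} if
countably many antichains cover it. A \emph{path} of $T$ is a non-empty
down-closed chain, and a \emph{ray} is a path that has no maximum. The rays,
viewed as points of the product $2^T$, form the \emph{ray space} $\cR(T)$. The
first step replaces graphs by trees.

\begin{thm}[{Kurkofka \& Pitz \cite[Theorem~1]{KP}}]\label{thm_rep}
Up to homeomorphism, the end spaces of graphs are exactly the ray spaces of
special trees.
\end{thm}

The second step describes ray spaces intrinsically. The terms are defined in
Section~\ref{sec_base}, and the bracketed words are to be read either both or
not at all.

\begin{thm}[{Pitz \cite[Theorem~1.2]{Pitz}}]\label{thm_char}
A Hausdorff space is homeomorphic to the ray space of a
\textnormal{[}special\textnormal{]} tree if and only if it has a clopen subbase
that is nested, noetherian, hereditarily complete \textnormal{[}and
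$\sigma$-disjoint\textnormal{]}.
\end{thm}

Together these give the equivalence stated in the abstract. Most of the
difficulty lies in Theorem~\ref{thm_rep}, which is quoted in \cite{Pitz} and
also underlies the more recent characterisations by games \cite{ABGM,DFM}. The
only proof of it that we know is the one in \cite{KP}. That proof develops
connected envelopes and uses them to build a sequentially faithful partition
tree of the graph. It then converts the partition tree into a uniform graph on a
second tree, shows that this tree is special by a pressing-down result of
Todorcevic \cite{Tod}, and compares the topologies through convergent sequences.

We prove both theorems from first principles, without partition trees, without
an intermediate graph and without the analysis of convergent sequences. The tree
that represents a graph will simply be a family of vertex sets, ordered by
reverse inclusion. Three observations make this possible.
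\begin{enumerate}[label=(\roman*)]
\item \emph{Specialness is automatic} (Lemma~\ref{lem_special}). Only finitely
many predecessors of a node can have a neighbourhood of any given size, and
counting them yields the antichains.
\item \emph{One invariant suffices}: if a connected node includes another, then
their difference is connected. This makes every ray of the tree determine an
end, and it survives limit steps although the set that we delete there need not
be connected (Lemma~\ref{lem_limit}).
\item \emph{One criterion gives all three homeomorphisms}
(Lemma~\ref{lem_crit}). It asks only for a neighbourhood base at one point for
each ray. In particular, injectivity never has to be checked separately.
\end{enumerate}

Several ingredients are borrowed. Building the tree level by level, deleting an
envelope at limit steps, and grouping the remaining components by their
neighbourhoods are ideas from \cite{KP}. The set $U$ in Lemma~\ref{lem_limit} is
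their envelope in its most basic form, for a single end; Polat's multi-endings
\cite{Polat} are a precursor. The invariant in (ii) is modelled on the
connectedness of intervals in the $T$-graphs of Brochet and Diestel \cite{BD}.
The counting in (i) is related to the known fact that, in locally finite graphs,
nested tight separations of bounded order are exhaustive, see
\cite[Lemma~7.5]{DJKK}. The graph in Proposition~\ref{prop_treetograph} is a
variant of a construction from Diestel and Leader \cite{DL} that is also used in
\cite{KP}. Finally, our proof of Theorem~\ref{thm_char} condenses that of
\cite{Pitz} and uses the same tree. The real saving is in
Theorem~\ref{thm_rep}.

\section{Ray spaces and their subbases}

\subsection{Order trees and ray spaces}

Let $T$ be a tree. We write $\uc{t}=\{u\in T\colon u\ge t\}$ and
$[s,t)=\{u\in T\colon s\le u<t\}$. The \emph{successors} of $t$ are the minimal
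nodes strictly above $t$. A \emph{top} of a ray $x$ is a node whose set of
strict predecessors is $x$. If a path $y$ properly includes a ray $x$, then it
contains a top of $x$, namely $\min(y\setminus x)$.

A tree is special exactly when some map from it to a countable set is injective
on every chain. Hence every ray of a special tree has a cofinal sequence
$t_0<t_1<\cdots$.

Let $[t]$ be the clopen set of all rays that contain $t$. Since a ray $x$ is a
chain, the sets
\[
[t]\setminus\bigcup_{s\in F}[s]\qquad(t\in x,\ F\subseteq T\setminus x\text{ finite})
\]
form a neighbourhood base at $x$ in $\cR(T)$.

\subsection{Recognising ray spaces}

The map in the next lemma is the one from \cite[Lemma~3.4]{Pitz}. A condition
similar to (E2) appears in \cite[Theorem~2.11]{DFM}.

\begin{lemma}\label{lem_crit}
Let $T$ be a tree and let $X_t$ $(t\in T)$ be clopen subsets of a Hausdorff
space $X$. Put $e(p)=\{t\in T\colon p\in X_t\}$, and suppose that
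\begin{enumerate}[label=\textnormal{(E\arabic*)}]
\item $e(p)$ is a ray for every $p\in X$, and
\item for every ray $x$ there is a point $p$ with $e(p)=x$ such that each
neighbourhood of $p$ includes a set $X_t\setminus\bigcup_{s\in F}X_s$ with
$t\in x$ and $F\subseteq T\setminus x$ finite.
\end{enumerate}
Then $e\colon X\to\cR(T)$ is a homeomorphism.
\end{lemma}

\begin{proof}
The map $e$ is continuous since $e^{-1}([t])=X_t$ is clopen, and it is onto by
(E2). For $x$ and $p$ as in (E2), each neighbourhood of $p$ includes the
preimage of a neighbourhood of $x$. As $X$ is Hausdorff, this shows that $p$ is
the only preimage of $x$. It also shows that $e^{-1}$ is continuous at $x$.
\end{proof}

\subsection{Base properties}\label{sec_base}

A family $\cS$ of subsets of a space $X$ is
\begin{itemize}
\item a \emph{clopen subbase} if its members and their complements together form
a subbase for $X$;
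\item \emph{nested} if any two members are disjoint or comparable under
inclusion;
\item \emph{noetherian} if it contains no infinite sequence
$A_0\subsetneq A_1\subsetneq\cdots$;
\item \emph{$\sigma$-disjoint} if it is a union of countably many families of
pairwise disjoint sets;
\item \emph{hereditarily complete} if $Y\cap\bigcap\cA\ne\emptyset$ whenever
$Y\subseteq X$ is closed, $\emptyset\neq\cA\subseteq\cS$, and
$\{A\cap Y\colon A\in\cA\}$ has the finite intersection property.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm_char}]
Let $T$ be a tree. The sets $[t]$ form a clopen subbase for $\cR(T)$. We have
$[s]\supseteq[t]$ if $s\le t$, and $[s]\cap[t]=\emptyset$ if $s$ and $t$ are
incomparable. So the subbase is nested, and it is $\sigma$-disjoint if $T$ is
special. It is noetherian because $\emptyset\ne[s]\subsetneq[t]$ forces $t<s$.

For hereditary completeness, let $Y$ be closed and let $M\subseteq T$ be a
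non-empty chain such that $[m]\cap Y\ne\emptyset$ for all $m\in M$. Suppose that
no ray in $Y$ includes $M$. Then $M$ has no maximum, and its down-closure is a
ray $x\notin Y$. So there are $t\in x$ and a finite $F\subseteq T\setminus x$
with $[t]\cap Y\subseteq\bigcup_{s\in F}[s]$. Each $s\in F$ either lies above
all of $M$, in which case $[s]\cap Y=\emptyset$, or is incomparable with some
node of $M$. Hence, for $m\in M$ high enough, $[m]\cap Y$ is a subset of
$[t]\cap Y$ that avoids every $[s]$ with $s\in F$. So it is empty, a
contradiction.

Conversely, let $\cS$ be a nested, noetherian, hereditarily complete clopen
subbase for a Hausdorff space $X$. The empty space is the ray space of a
one-node tree, so we may assume that $X\in\cS$ and $\emptyset\notin\cS$. Then
$(\cS,\supseteq)$ is a tree, and it is special if $\cS$ is $\sigma$-disjoint.
For $p\in X$, the set $\cS_p=\{A\in\cS\colon p\in A\}$ is a path of this tree.
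Call $A$ \emph{terminal} if it is the last member of some $\cS_p$, and let
\[
T=\{(A,n)\in\cS\times\NN\colon n=0\text{ or }A\text{ is terminal}\},
\]
ordered lexicographically. This is a tree, and it is special if
$(\cS,\supseteq)$ is. We apply Lemma~\ref{lem_crit} with $X_{(A,n)}=A$.

The path $e(p)$ has no maximum $(A,n)$, because $A$ would be terminal and
$(A,n+1)$ would lie in $e(p)$ too. This is (E1).

For (E2), let $x$ be a ray of $T$ and let $x'$ be the path of $\cS$ formed by
its first coordinates. As $x$ has no maximum, it consists of all the nodes whose
first coordinate is in $x'$. So we look for a point $p$ with $\cS_p=x'$. If $x'$
has a last member, then that member is terminal, and such a point exists.
Otherwise $x'$ is a ray of $\cS$. Let $Y$ be the closed set of all points that
lie in no top of $x'$. Every $A\in x'$ meets $Y$, since the next member of $x'$
is a proper subset of $A$ that includes all the tops. By hereditary
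completeness there is $p\in Y\cap\bigcap x'$. The path $\cS_p$ includes $x'$ and
contains none of its tops, so $\cS_p=x'$. In both cases, the sets in (E2) form a
neighbourhood base at $p$, because $\cS$ is a clopen subbase and $\cS_p$ is a
non-empty chain.
\end{proof}

Completeness was needed only to show that every ray lies in the image of $e$.
Without it, the proof of Lemma~\ref{lem_crit} still shows that $e$ is an
embedding. The other properties of a subbase pass to its traces on a subspace,
so we also recover the description of the subspaces of ray spaces in
\cite[Theorem~3.6]{Pitz}.

\section{End spaces as ray spaces}

Theorem~\ref{thm_rep} is the combination of
Propositions~\ref{prop_treetograph} and~\ref{prop_graphtotree} below.

\subsection{Graphs and ends}

Let $G$ be a graph. To tell them apart from the rays of a tree, we call its
one-way infinite paths \emph{$G$-rays}. An \emph{end} is an equivalence class of
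$G$-rays, two being equivalent if for each finite $S\subseteq V(G)$ they have
tails in the same component of $G-S$. For an end $\eps$ this component is
denoted by $C(S,\eps)$. The \emph{end space} $\Omega(G)$ is the Hausdorff space
in which the sets $\Omega(S,\eps)=\{\eta\colon C(S,\eta)=C(S,\eps)\}$ form a
neighbourhood base at $\eps$.

We identify vertex sets with the subgraphs they induce, and connected sets are
non-empty. The \emph{neighbourhood} $N(A)$ of $A\subseteq V(G)$ consists of the
vertices outside $A$ that have a neighbour in $A$. If $N(A)$ is finite, then
$C(N(A),\eps)$ is either included in $A$ or disjoint from $A$. In the first case
$\eps$ \emph{lives in} $A$. The set $\Omega(A)$ of all ends living in $A$ is
clopen.

A vertex $v$ \emph{dominates} $\eps$ if $v\in C(S,\eps)$ for every finite $S$
with $v\notin S$. If instead $v\in S$, then such a vertex has a neighbour in
$C(S,\eps)$, because this is a component of $C(S\setminus\{v\},\eps)-v$.

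If $W_0,W_1,\dots$ are disjoint connected sets and an edge joins $W_n$ to
$W_{n+1}$ for every $n$, then some $G$-ray \emph{runs through} them: it
traverses a finite path in $W_0$, then one in $W_1$, and so on. We also need the
following textbook result.

\begin{lemma}[{Star-comb lemma \cite[Lemma~8.2.2]{DiestelBook}}]\label{lem_starcomb}
Let $L$ be an infinite set of vertices in a connected graph $H$. Then $H$
contains either a subdivided infinite star with all its leaves in $L$, or an
$H$-ray (the \emph{spine}) together with infinitely many disjoint, possibly
trivial, paths from the spine to $L$.
\end{lemma}

\subsection{Graphs from special trees}

\begin{prop}\label{prop_treetograph}
For every special tree $T$ there is a graph $G$ with $\Omega(G)\cong\cR(T)$.
\end{prop}

\begin{proof}
Let $c\colon T\to\NN$ be injective on chains. Define $G$ on the vertex set $T$
by joining $s$ to $t$ whenever $s<t$ and $c(s)$ is the least value of $c$ on
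$[s,t)$. For any $s<t$, the node of $[s,t)$ at which $c$ is least is adjacent to
$t$. Repeating this step takes us from $t$ down to $s$ in finitely many steps.
Hence a set $W$ with least element $s$ is connected if $[s,t)\subseteq W$ for
all $t\in W$.

Let $V_t=\uc{t}\setminus\{t\}$. Every vertex of $N(V_t)$ other than $t$ is a
node $s<t$ with $c(s)<c(t)$, so $N(V_t)$ is finite. We apply
Lemma~\ref{lem_crit} with $X_t=\Omega(V_t)$.

For each end $\eta$, the set $e(\eta)$ contains the root and is down-closed. It
is a chain because $V_s\cap V_t=\emptyset$ for incomparable $s$ and $t$. As
edges join only comparable nodes, a $G$-ray in $V_t$ stays in $\uc{t'}$ for a
single successor $t'$ of $t$, and so has a tail in $V_{t'}$. Thus $e(\eta)$ has
no maximum, and (E1) holds.

For (E2), let $x$ be a ray with cofinal sequence $t_0<t_1<\cdots$. The intervals
$[t_n,t_{n+1})$ are disjoint and connected, and $t_{n+1}$ has a neighbour in
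$[t_n,t_{n+1})$. Let $\eps$ be the end of a $G$-ray that runs through them. This
$G$-ray has a tail in $V_t$ if $t\in x$ and avoids $V_t$ otherwise, so
$e(\eps)=x$. Given a finite set $S\subseteq T$, choose $t\in x$ strictly above
all of $S\cap x$, and put $F=S\setminus x$. The set
$W=\uc{t}\setminus\bigcup_{s\in F}\uc{s}$ is connected and avoids $S$. Every end
in $X_t\setminus\bigcup_{s\in F}X_s$ contains a $G$-ray in $W$, and $\eps$ is
one of these ends. So they all lie in $\Omega(S,\eps)$.
\end{proof}

\subsection{Special trees from finite neighbourhoods}

From now on, $G$ is an arbitrary graph.

\begin{lemma}\label{lem_special}
Let $\cA$ be a family of non-empty vertex sets with finite neighbourhoods that
is a tree under $\supseteq$. Suppose that whenever $A\supsetneq B$ in $\cA$, the
set $B$ lies within one component of $A$. Then $\cA$ is special.
\end{lemma}

\begin{proof}
Given $A\in\cA$, put $k=|N(A)|$. We claim that the number $m$ of sets
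$B\supseteq A$ in $\cA$ with $|N(B)|=k$ is finite. This suffices, since
$A\mapsto(k,m)$ is injective on chains.

If $m$ is infinite, there is a sequence $B_0\supsetneq B_1\supsetneq\cdots$ of
such sets, and $K=\bigcap_nB_n$ is non-empty. The component of $B_n$ that
includes $B_{n+1}$ includes $K$ properly, so it meets $N(K)$. Each vertex of
$N(K)$ lies in only finitely many $B_n$. Hence $N(K)$ is infinite, and each of
its vertices lies in $N(B_n)$ for all large $n$. This contradicts $|N(B_n)|=k$.
\end{proof}

\subsection{The limit step}

\begin{defn}
A \emph{region} is a connected vertex set with finite neighbourhood. A
\emph{flag} is a non-empty set of regions, well-ordered by $\supseteq$, such
that $B\setminus B'$ is connected for all members $B\supsetneq B'$.
\end{defn}

\begin{lemma}\label{lem_limit}
Let $\cB$ be a flag without a last member, and let $K=\bigcap\cB$. There are an
end $\eps$ and a set $U\subseteq K$ such that, with $\cD$ denoting the set of
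components of $K\setminus U$,
\begin{enumerate}[label=\textnormal{(L\arabic*)}]
\item $\eps$ lives in every $B\in\cB$ and contains a $G$-ray that avoids $K$;
\item $\cB\cup\{D\}$ is a flag for every $D\in\cD$;
\item for every finite $S\subseteq V(G)$ there are $B\in\cB$ and a finite
$Z\subseteq V(G)$ such that each end in $\Omega(B)\setminus\Omega(S,\eps)$ lives
in some $D\in\cD$ with $N(D)\subseteq Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_special}, the chain $\cB$ is countable, so it has a cofinal
sequence $B_0\supsetneq B_1\supsetneq\cdots$. The sets $B_n\setminus B_{n+1}$
are disjoint and connected. Consecutive ones are joined by an edge, since
$B_n\setminus B_{n+2}$ is connected. Let $R$ be a $G$-ray that runs through
them, and let $\eps$ be its end. Then (L1) holds. For each $B\in\cB$, the set
$B\setminus K$ contains a tail of $R$, and it is connected because it is the
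increasing union of the sets $B\setminus B'$ for $B'\subsetneq B$ in $\cB$.

By Zorn's lemma, there is a maximal family $\cQ$ of disjoint $G$-rays in $K$
that belong to $\eps$. Let $U$ consist of the vertices of these $G$-rays and of
all vertices in $K$ that dominate $\eps$. Note that $N(D)\subseteq U\cup N(K)$
for every $D\in\cD$.

Given a finite $S\subseteq V(G)$, choose $B_S\in\cB$ with
$S\cap B_S\subseteq K$. We claim that
\begin{equation}\label{eq_key}
B_S\setminus K\subseteq C(S,\eps),\qquad\text{and}\qquad
Z_S:=\bigl(U\cup N(K)\bigr)\setminus C(S,\eps)\ \text{ is finite.}
\end{equation}
The inclusion holds because $B_S\setminus K$ is connected, avoids $S$ and
contains a tail of $R$. It follows that $N(K)\setminus C(S,\eps)$ is a subset of
the finite set $N(B_S)$. The vertices dominating $\eps$ lie in
$S\cup C(S,\eps)$. The members of $\cQ$ that avoid $S$ lie in $C(S,\eps)$, and
the finitely many others have tails there. This proves \eqref{eq_key}.

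\smallskip
\emph{Every $D\in\cD$ is a region.} Suppose that $N(D)$ is infinite. Attach each
vertex of $N(D)$ to $D$ by a single edge of $G$, and apply
Lemma~\ref{lem_starcomb} to the resulting graph with $L=N(D)$. The vertices of
$L$ have degree one in this graph, so the centre of the star, or a tail of the
spine, lies in $D$. For each finite $S$, all but finitely many vertices of $L$
lie in $C(S,\eps)$, by \eqref{eq_key}. Also, $S$ meets only finitely many of the
paths leading to $L$, provided that it does not contain the centre. Hence the
centre dominates $\eps$, or the spine belongs to $\eps$. As
$D\subseteq K\setminus U$, both contradict the choice of $U$.

\smallskip
\emph{Proof of \textnormal{(L2)}.} Let $B\in\cB$ and $D\in\cD$, and let $W$ be
the component of $B\setminus D$ that includes $B\setminus K$. We must show that
$W=B\setminus D$. Put $S=N(B)\cup N(D)$. The connected set $C(S,\eps)$ contains
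a tail of $R$, so it meets $B\setminus K$. Since it avoids $S$, it can neither
leave $B$ nor enter $D$. Thus $C(S,\eps)\subseteq W$. Each member of $\cQ$ meets
$C(S,\eps)$, and each vertex dominating $\eps$ lies in $C(S,\eps)$ or has a
neighbour there. As $U\subseteq B\setminus D$, we get $U\subseteq W$. What
remains of $B\setminus D$ are the other members of $\cD$. Since $B$ is
connected, each of them has a neighbour in $(B\setminus K)\cup U\subseteq W$,
and so lies in $W$ too.

\smallskip
\emph{Proof of \textnormal{(L3)}.} Given $S$, take $B=B_S$, and let $Z$ be the
union of $Z_S$ and the neighbourhoods of the finitely many members of $\cD$ that
meet $S$. An end $\eta\in\Omega(B)\setminus\Omega(S,\eps)$ contains a $G$-ray in
$B$ that avoids both $C(S,\eps)$ and the finite set $Z_S$. By \eqref{eq_key},
this $G$-ray avoids $B\setminus K$ and $U$, so it lies in some $D\in\cD$. If $D$
meets $S$, then $N(D)\subseteq Z$ by definition. If not, then
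$D\subseteq C(S,\eta)\ne C(S,\eps)$. So $D$ has no neighbour in $C(S,\eps)$, and
$N(D)\subseteq Z_S\subseteq Z$.
\end{proof}

\subsection{Special trees from graphs}

\begin{prop}\label{prop_graphtotree}
For every graph $G$ there is a special tree $T$ with $\Omega(G)\cong\cR(T)$.
\end{prop}

\begin{proof}
We may assume that $G$ has a vertex. We build $T$ level by level, starting with
the root $V(G)$. Its nodes will be non-empty vertex sets with finite
neighbourhoods, and we maintain that
\begin{equation}\label{eq_inv}
B\setminus D\text{ is connected whenever $B$ and $D$ are connected nodes with }
B\supsetneq D.
\end{equation}

\emph{Successors.} If a node $A$ is disconnected, put $F_A=\emptyset$. If $A$ is
connected, choose a finite connected set $F_A\subseteq A$ that contains a
neighbour of every vertex in $N(A)$. The successors of $A$ are the components of
$A\setminus F_A$. They are regions.

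\emph{Tops.} At a limit level, consider each ray $x$ that meets all the earlier
levels. Its connected nodes are cofinal in it, and by \eqref{eq_inv} they form a
flag $\cB_x$ without a last member. Let $\eps_x$ and $\cD_x$ be given by
Lemma~\ref{lem_limit}. For every set $S$ that is the neighbourhood of a member
of $\cD_x$, we give $x$ the top
\[
\bigcup\,\{D\in\cD_x\colon N(D)=S\}.
\]
Its neighbourhood is the finite set $S$, and its components are the sets $D$ in
the union.

The successors of a node are pairwise disjoint, as are the tops of a ray, and
every node is a proper subset of each of its strict predecessors. Hence the tree
order is reverse inclusion, incomparable nodes are disjoint, and the recursion
terminates.

We check \eqref{eq_inv} for a new connected node $D$. If $D$ is a component of a
disconnected root, there is nothing to prove. If $D$ is a top of $x$, or a
component of a disconnected top of $x$, then $D\in\cD_x$ and (L2) applies.
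Otherwise $D$ is a successor of a connected node $A$. Then $A\setminus D$ is
connected, because every component of $A\setminus F_A$ has a neighbour in the
connected set $F_A$. For a connected node $B\supsetneq A$, the set
$B\setminus A$ is connected by \eqref{eq_inv}. It contains a vertex of $N(A)$,
and this vertex has a neighbour in $F_A$. So
$B\setminus D=(B\setminus A)\cup(A\setminus D)$ is connected as well.

Every node strictly above a node $A$ is included in a successor of $A$, and
successors are connected. So $T$ is special by Lemma~\ref{lem_special}.

It remains to apply Lemma~\ref{lem_crit} with $X_A=\Omega(A)$. For each end
$\eta$, the set $e(\eta)$ is a path, since incomparable nodes are disjoint. If
$\eta$ lives in $A$, then it lives in a successor of $A$, as $F_A$ is finite.
This gives (E1).

For (E2), let $x$ be a ray of $T$. By (L1), the end $\eps_x$ lives in every node
of $x$ and in none of its tops, so $e(\eps_x)=x$. By (L3), for every finite $S$
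there are $B\in x$ and a finite set $Z$ such that
\[
\Omega(B)\setminus\bigcup\,\{\Omega(A)\colon A\text{ is a top of $x$ with }
N(A)\subseteq Z\}\ \subseteq\ \Omega(S,\eps_x).
\]
Distinct tops of $x$ have distinct neighbourhoods, so only finitely many tops
occur in this union. Thus (E2) holds, and $\Omega(G)\cong\cR(T)$.
\end{proof}

\end{document}
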